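\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\cv}{\mathbf{C}}
\newcommand{\ball}{\mathbb{B}}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\begin{document}

\title[The squeezing function and h-extendibility]{The squeezing function at boundary points of finite multitype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth pseudoconvex boundary germ of finite multitype forces the squeezing function to tend to zero nontangentially if and only if it is not h-extendible. We also find the optimal order of contact and the critical exponent in a theorem of Forn\ae ss and Rong, and show that every h-extendible model is biholomorphic to a bounded domain.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{squeezing function} was defined in \cite{DGZ1}, following \cite{LSY,Yeung}. Write $\ball(r)$ for the Euclidean ball $\{|x|<r\}$. For a bounded domain $\Omega$ and $p\in\Omega$, the number $s_\Omega(p)$ is the supremum of those $r$ for which there is an injective holomorphic map $F$ with
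$$F(p)=0,\qquad \ball(r)\subset F(\Omega)\subset\ball(1).$$

This function has a positive lower bound on strongly pseudoconvex domains \cite{DGZ2}, on convex domains \cite{KZ} and, by a recent theorem of Pu and Wang \cite{PW}, on smoothly bounded pseudoconvex domains of finite type in $\cv^2$. For boundary points at which it tends to one, see e.g. \cite{Nikolov,Qin}.

In $\cv^3$ there need not be a lower bound, as follows from the examples in \cite{DF80,DFH}. Forn\ae ss and Rong \cite{FR} gave a local criterion for this. Let $q$ be a smooth pseudoconvex boundary point of Bloom-Graham type $d$, and let $\delta$ be the distance from $p$ to the boundary. If two smooth complex curves with different tangents have order of contact greater than $2d$ at $q$, they proved that $s_\Omega(p)\le C\delta^{\frac1{2d(2d+1)}}$ for certain $p$ tending to $q$. They also sketched how to replace $2d$ by $d$ when the leading part of the defining function has only positive terms.

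This leads one to ask exactly which boundary germs force the squeezing function to tend to zero. We answer this for nontangential approach, in all dimensions and at all points of finite Catlin multitype. These include all points of finite D'Angelo type. Here \textit{nontangential} means that $|p-q|/\delta$ stays bounded, and the constants $c,C$ below may depend on the bound.

\begin{thm}\label{T:main}
Let $\Omega$ be a bounded domain in $\cv^{n+1}$, $n\ge1$, whose boundary is smooth and pseudoconvex near a point $q$ of finite multitype.

\textup{(a)} If $q$ is not h-extendible, then there is $\alpha>0$ such that $s_\Omega(p)\le C\delta^\alpha$ as $p\to q$ nontangentially.

\textup{(b)} If $q$ is h-extendible, then it has a neighborhood $U$ such that every domain $\Omega'\subset\Omega\cap U$ which agrees with $\Omega$ near $q$ satisfies $s_{\Omega'}(p)\ge c>0$ as $p\to q$ nontangentially.
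\end{thm}

In particular, if a smoothly bounded pseudoconvex domain of finite type is uniformly squeezing, then all its boundary points are h-extendible. Part (a) applies for instance to $\Re t+|z^2-w^3|^2+|w|^8<0$, where $d=4$ and no smooth curve has order of contact greater than $6$. In (b), neither the localization nor the restriction on the approach can simply be dropped (Remarks \ref{R:local} and \ref{R:tangential}).

In the setting of \cite{FR} we obtain the critical exponent. The curves may be singular, and no positivity is assumed.

\begin{thm}\label{T:sharp}
Let $\Omega$ be a bounded domain in $\cv^3$ whose boundary is smooth and pseudoconvex near a point $q$ of Bloom-Graham type $d$. Suppose that two complex curves with different tangent lines have order of contact at least $k$ at $q$, where $d<k<\infty$. Then, for every $\epsilon>0$,
$$s_\Omega(p)\le C_\epsilon\,\delta^{\frac1d-\frac1k-\epsilon}$$
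as $p\to q$ nontangentially. For even integers $k>d\ge4$, the number $\frac1d-\frac1k$ cannot be replaced by a larger one.
\end{thm}

\begin{rmk}
For $k=2d+1$, the number $\frac1d-\frac1k$ is $2(d+1)$ times the exponent in \cite{FR}. The convex domain $|t|^2+|z|^d+|w|^d<1$ shows that there need not be any decay when $k=d$.
\end{rmk}

The main step towards Theorem \ref{T:main}(b) is the following result. For $n=1$ it is contained in \cite[Section 3]{PW}.

\begin{thm}\label{T:model}
The model of an h-extendible point is biholomorphic to a bounded domain.
\end{thm}

Section \ref{S:prelim} fixes the notation. Section \ref{S:upper} contains the proofs of Theorems \ref{T:main}(a) and \ref{T:sharp}. In section \ref{S:embed} we prove an embedding result for Stein manifolds, from which Theorems \ref{T:model} and \ref{T:main}(b) are deduced in section \ref{S:lower}.

\section{Preliminaries}\label{S:prelim}

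We use local holomorphic coordinates $Z=(z,t)\in\cv^n\times\cv$ centered at $q$, and also write $z_0=t$. Let $\rho$ be a smooth local defining function. From now on $\delta=-\rho(p)$, which is comparable to the boundary distance. We always assume that $\delta$ is small and $|p|\lesssim\delta$. The constants in $\lesssim$ and $O(\cdot)$ depend neither on $p$ nor on the holomorphic maps being estimated. Since $\rho(0)=0$,
\begin{equation}\label{E:shift}
\rho(p+Z)=-\delta+\rho(Z)+O(\delta|Z|).
\end{equation}

A \textit{curve} is a holomorphic germ $\gamma(\tau)=a\tau^\nu+O(\tau^{\nu+1})$ with $a\ne0$ and $\nu\ge1$. We call $a$ its tangent vector. Its \textit{order of contact} is at least $k$ if $\rho(\gamma(\tau))=O(|\tau|^{\nu k})$.

Give $z_j$ and $\bar z_j$ the weight $\lambda_j$, where $1=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_n\ge0$. These weights are \textit{distinguished} if, in some coordinates, every monomial in the Taylor series of $\rho$ has weight at least one. The \textit{multitype} $(1,m_1,\dots,m_n)$ is the lexicographic supremum of $(1/\lambda_0,\dots,1/\lambda_n)$ over the distinguished weights \cite{Catlin}. (Catlin imposes an arithmetic condition on the weights. This makes no difference, since in fixed coordinates the lexicographically least distinguished weight satisfies it.)

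Suppose that $m_n<\infty$, and set $\lambda_j=1/m_j\le1/2$ for $j\ge1$. By \cite{Catlin}, these weights are distinguished, and there are coordinates in which the part of $\rho$ of weight one is
$$\rho_0(z,t)=\Re t+P(z),$$
with $P$ plurisubharmonic. Put
$$D_rZ=(r^{\lambda_j}z_j)_j,\qquad \|Z\|=\sum_{j=0}^n|z_j|^{1/\lambda_j},\qquad \rho_\delta=\delta^{-1}\rho\circ D_\delta.$$
Then $\rho_\delta\to\rho_0$ smoothly on compact sets as $\delta\to0$, and for some $\kappa>0$,
\begin{equation}\label{E:remainder}
|\rho(Z)-\rho_0(Z)|\lesssim\|Z\|^{1+\kappa}.
\end{equation}

The \textit{model} of $q$ is $M=\{\rho_0<0\}$. The point $q$ is \textit{h-extendible}, or semiregular, if $M$ has finite D'Angelo type at the origin. By Yu \cite{Yu} and Diederich-Herbort \cite{DH}, this means that the Catlin and D'Angelo multitypes at $q$ agree. They also showed that there is then a function $H$, smooth and strictly plurisubharmonic on $\cv^n\setminus\{0\}$, such that
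\begin{equation}\label{E:bump}
H(D_rz)=rH(z)\quad(r>0),\qquad H(z)<P(z)\quad(z\ne0).
\end{equation}
In the opposite case we have the following curve.

\begin{lem}\label{L:curve}
If $q$ is not h-extendible, then there are $\lambda>0$, $k>1/\lambda$ and a curve of order of contact at least $k$ whose tangent vector satisfies $D_ra=r^\lambda a$.
\end{lem}
\begin{proof}
There is a curve $\phi$ with $\operatorname{ord}(\rho_0\circ\phi)>m_n\operatorname{ord}\phi$. Let $N=\min_j(\operatorname{ord}\phi_j)/\lambda_j$, so that $N\le m_n\operatorname{ord}\phi$. The limit
$$\gamma(\tau)=\lim_{r\to0^+}D_{r^{-N}}\phi(r\tau)$$
is not identically zero, and each $\gamma_j$ is zero or a monomial of degree $N\lambda_j$. Moreover $\rho_0(\gamma(\tau))=\lim r^{-N}\rho_0(\phi(r\tau))=0$. By \eqref{E:remainder}, $\rho(\gamma(\tau))=O(|\tau|^{N(1+\kappa)})$. Take $\lambda=(\operatorname{ord}\gamma)/N$ and $k=(1+\kappa)/\lambda$.
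\end{proof}

\section{Upper estimates of the squeezing function}\label{S:upper}

The first two lemmas hold in any coordinates centered at $q$, with no assumption on the type. The first is a version of the disc estimate in \cite{FR}.

\begin{lem}\label{L:disc}
Let $a$ be the tangent vector of a curve $\gamma$ of order of contact at least $k$. Then $|F'(p)a|\lesssim\delta^{-1/k}$ for all holomorphic maps $F:\Omega\to\ball(1)$.
\end{lem}
\begin{proof}
By \eqref{E:shift}, $p+\gamma(\tau)\in\Omega$ for $|\tau|<c\delta^{1/(\nu k)}$. The coefficient of $\tau^\nu$ in $F(p+\gamma(\tau))$ is $F'(p)a$. Apply Cauchy's estimate.
\end{proof}

\begin{lem}\label{L:jets}
Let $G$ be a holomorphic map from the unit ball of $\cv^l$ to $\Omega$ with $G(0)=p$, and let $u=\rho(G-p)$. Then, for every $\epsilon>0$, each derivative of $u$ at $0$ is $O(\delta^{1-\epsilon})$, with a constant depending on $\epsilon$ and the order of the derivative.
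\end{lem}
\begin{proof}
On $\Omega$ near $q$ there is a negative plurisubharmonic function $\psi$ with $-\psi$ comparable to $|\rho|^\eta$, for some $\eta\in(0,1)$ (see \cite{DF77}; the proof in \cite{Range} is local). Since $\Omega$ is bounded, there is a fixed $r_0>0$ such that $G(\ball(r_0))$ lies in this neighborhood and every derivative of $u$ is uniformly bounded on $\ball(r_0)$. By \eqref{E:shift}, $u-\rho\circ G=O(\delta)$. Hence the sub-mean value inequality for $\psi\circ G$ gives
$$\int_{\ball(1)}|u(rx)|^\eta\,dV(x)\lesssim\delta^\eta,\qquad 0<r\le r_0.$$

Fix an integer $N$, take $r=r_0\delta^{1/N}$, and let $T$ be the Taylor polynomial of $u$ of degree $N-1$. Then $u-T=O(\delta)$ on $\ball(r)$, so the same inequality holds for $T$. On the space of polynomials of degree less than $N$, the functional $(\int_{\ball(1)}|\cdot|^\eta)^{1/\eta}$ is continuous, homogeneous of degree one, and positive away from zero. It is therefore comparable to a norm, and the coefficients of $T(rx)$ are $O(\delta)$. Thus the derivatives of order $j<N$ of $u$ at $0$ are $O(\delta^{1-j/N})$. Take $N$ large.
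\end{proof}

Now use the coordinates adapted to the multitype, and give $\partial/\partial z_j$ the weight $-\lambda_j$. Let $\mathcal V$ be the finite-dimensional space spanned by the holomorphic monomial vector fields of negative weight. It contains the constant fields. The next lemma is where the maximality of the multitype is used; compare \cite{Kolar}.

\begin{lem}\label{L:fields}
The linear map $Y\mapsto Y\rho_0$ is injective on $\mathcal V$.
\end{lem}
\begin{proof}
Consider the indices $l$ with $l=n$ or $\lambda_l>\lambda_{l+1}$. Let $\rho_0^l$ be the restriction of $\rho_0$ to $z_{l+1}=\dots=z_n=0$. If the lemma fails, there is a least such $l$ for which $Y\rho_0^l=0$ for some weighted homogeneous field $Y\ne0$ of negative weight in $z_0,\dots,z_l$. Clearly $l>0$. Write these variables as $(z',z'')$, where $z''$ consists of those of weight $\lambda_l$. The coefficients of $\partial/\partial z''$ in $Y$ are constants.

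Suppose that they all vanish. Then $Y=\sum_\beta(z'')^\beta Y_\beta$, where the $Y_\beta$ are homogeneous fields of negative weight in $z'$. Take $\beta$ of least length with $Y_\beta\ne0$. The terms of lowest degree in $(z'',\bar z'')$ in $Y\rho_0^l=0$ give $Y_\beta\rho_0^l(z',0)=0$. This contradicts the choice of $l$.

Hence $Y$ has weight $-\lambda_l$, and $Y(0)=\partial/\partial z_l$ after a linear change of $z''$. The coordinate change
$$(z_0,\dots,z_l)\mapsto\exp(z_lY)(z_0,\dots,z_{l-1},0),$$
with the other variables left fixed, commutes with $D_r$. Since $Y\rho_0^l=\overline Y\rho_0^l=0$, it makes $\rho_0^l$ independent of $z_l$. In the new coordinates, every monomial of $\rho$ still has weight at least one. Those of weight one which involve $z_l$ or $\bar z_l$ also involve a variable of index greater than $l$. Replace $\lambda_l$ by $\lambda_l-\epsilon^2$, and $\lambda_j$ by $\lambda_j+\epsilon$ for $j>l$. For small $\epsilon>0$, the new weights are nonincreasing and distinguished. This contradicts the definition of the multitype.
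\end{proof}

In the next two proofs, $F:\Omega\to\ball(1)$ is any injective holomorphic map with $F(p)=0$ and $\ball(s)\subset F(\Omega)$, and $G$ is its inverse on $\ball(s)$.

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(a)}]
Let $a,\lambda,k$ be as in Lemma \ref{L:curve}, and let $m\ge m_n$ be an integer. Put
$$u=\delta^{-1}\rho(G-p),\qquad \tilde F(Z)=F(p+D_\delta Z),$$
so that $\rho_\delta=u\circ\tilde F$ near $0$. By Lemma \ref{L:jets}, applied to $x\mapsto G(sx)$, the derivatives of $u$ at $0$ of order at most $m$ are $O(\delta^{-\epsilon}s^{-m})$. By \eqref{E:shift}, $\tilde F$ is defined on a fixed ball about $0$, so its derivatives at $0$ are $O(1)$.

Let $\xi=\tilde F'(0)a=\delta^\lambda F'(p)a$. Lemma \ref{L:disc} gives $|\xi|\lesssim\delta^{\lambda-1/k}$. The holomorphic vector field $Y(Z)=\tilde F'(Z)^{-1}\xi$ satisfies
$$Y(0)=a,\qquad Y\rho_\delta=\sum_i\xi_i\frac{\partial u}{\partial x_i}\circ\tilde F.$$
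Monomials of weight less than one have degree at most $m-1$. Their coefficients in $Y\rho_\delta$ are therefore $O(|\xi|\delta^{-\epsilon}s^{-m})$.

Let $Y_-\in\mathcal V$ be the part of negative weight in the Taylor series of $Y$. Since $\rho_\delta$ has no terms of weight less than one, the part of $Y\rho_\delta$ of weight less than one depends only on $Y_-$. Write it as $L_\delta Y_-$. As $\delta\to0$, the linear maps $L_\delta$ on $\mathcal V$ converge to the injective map of Lemma \ref{L:fields}. Hence, in fixed norms,
$$1\lesssim|a|\lesssim|Y_-|\lesssim|L_\delta Y_-|\lesssim\delta^{\lambda-1/k-\epsilon}s^{-m}.$$
This proves (a) for every $0<\alpha<(\lambda-1/k)/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
By the definition of the Bloom-Graham type, there are coordinates $(z,t)\in\cv^2\times\cv$ in which
$$\rho=\Re t+P(z)+O(|z|^{d+1}+|t||z|+|t|^2),$$
where $P\not\equiv0$ is homogeneous of degree $d$ and has no pluriharmonic terms. Fix $v\in\cv^2$ with $P(v)\ne0$, and put $\xi=F'(p)(v,0)$. The tangent vectors of the two curves span $\{t=0\}$, so $|\xi|\lesssim\delta^{-1/k}$ by Lemma \ref{L:disc}.

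Let $\beta=s/|\xi|$. The map $\tau\mapsto G(\beta\tau\xi)$ sends the unit disc into $\Omega$, so each of its Taylor coefficients is uniformly bounded. Write
$$G(\beta\tau\xi)-p=\Big(\beta v\tau+O(\tau^2),\ \sum_{j\ge1}t_j\tau^j\Big),$$
and let $u$ be the composition of $\rho$ with this map. For $j<d$, the coefficient of $\tau^j$ in $u$ is $t_j/2+O(\sum_{i<j}|t_i|)$. By Lemma \ref{L:jets} and induction, $t_j=O(\delta^{1-\epsilon})$ for $j<d$.

Some monomial $\tau^i\bar\tau^{d-i}$ with $0<i<d$ has a coefficient $b\ne0$ in $P(\tau v)$. Its coefficient in $u$ is $b\beta^d+O(\sum_{j<d}|t_j|)$. By Lemma \ref{L:jets} again, $\beta^d\lesssim\delta^{1-\epsilon}$. Therefore $s=\beta|\xi|\lesssim\delta^{\frac1d-\frac1k-\epsilon}$.

For the last assertion, take $q=0$, $p=(0,0,-\delta)$ and
$$\Omega=\{(z,w,t)\in\cv^3:\ \Re t+|t|^2+|z|^2|w|^{d-2}+|z|^k+|w|^k<0\}.$$
The Bloom-Graham type is $d$, and the $z$-axis and the $w$-axis have order of contact $k$. The map
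$$(z,w,t)\mapsto\Big(\frac z{(\delta-t)^{1/k}},\ \frac w{(\delta-t)^{1/k}},\ \frac{\delta+t}{\delta-t}\Big)$$
embeds $\Omega$ in the unit polydisc and sends $p$ to $0$. On the preimage of $\ball(r)$, $r\le1/10$, we have $\Re t+|t|^2\le-\delta/2$ and $|z|,|w|\le r(3\delta)^{1/k}$. This preimage lies in $\Omega$ if $r=c\delta^{\frac1d-\frac1k}$ with $c$ small. Hence $s_\Omega(p)\gtrsim\delta^{\frac1d-\frac1k}$.
\end{proof}

\section{Embeddings in codimension one}\label{S:embed}

Let $X$ be a Stein manifold of dimension $n$, identified with $X\times\{0\}\subset X\times\cv$. Call a compact set $K\subset X$ \textit{embeddable} if there is an injective holomorphic map $\Psi$ from a neighborhood of $K$ in $X\times\cv$ to $\cv^{n+1}$.

\begin{prop}\label{P:embed}
Let $n\ge2$, and let $\varphi$ be a smooth strictly plurisubharmonic exhaustion function on $X$ without critical points in $\{\varphi\ge c_0\}$. If $\{\varphi\le c_0\}$ is embeddable, then so is every compact subset of $X$.
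\end{prop}

We follow the scheme of Forstneri\v c \cite{F03}, attaching one small bump at a time. Two additional points have to be dealt with: keeping the map injective, and restoring polynomial convexity after each step. We use three known theorems.

\smallskip
(AL) \textit{The Anders\'en-Lempert theorem with parameters} (\cite{AL,FRosay,Kutz}; see \cite[Sections 4.9 and 4.12]{Fbook}). Let $K\subset\cv^l\times\cv^m$ be compact, with $l\ge0$ and $m\ge2$. Let $\Theta_\tau$, $0\le\tau\le1$, be a smooth isotopy of injective holomorphic maps near $K$ which preserve the first $l$ coordinates, with $\Theta_0$ the identity. If every $\Theta_\tau(K)$ is polynomially convex, then $\Theta_1$ is a uniform limit on $K$ of automorphisms of $\cv^{l+m}$ which preserve the first $l$ coordinates.

\smallskip
(S) \textit{The splitting lemma} (\cite[Theorem 4.1]{F03}). Let $A,B$ be compact sets in a complex manifold such that $A\cup B$ has a basis of Stein neighborhoods and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Fix a neighborhood of $A\cap B$. If an injective holomorphic map $\gamma$ on it is close enough to the identity, then $\gamma\circ\alpha=\beta$ near $A\cap B$. Here $\alpha$ and $\beta$ are injective holomorphic maps on fixed neighborhoods of $A$ and $B$, which tend to the identity as $\gamma$ does.

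\smallskip
(B) \textit{Special analytic polyhedra} (\cite{Bishop}; see \cite[Chapter VII]{GR}). Let $K\subset X$ be compact and $\mathcal O(X)$-convex, and let $V$ be a neighborhood of $K$. There are an open set $Q$ with $K\subset Q\Subset V$ and $f_1,\dots,f_n\in\mathcal O(X)$ such that $\max_j|f_j|$ is less than $1$ on $Q$ and equal to $1$ on $\partial Q$.

\smallskip
We also use the following consequence of the Oka-Weil theorem.

\smallskip
(OW) Let $\Psi:W\to\cv^{n+1}$ be injective and holomorphic on an open set $W\subset X\times\cv$, and let $K\subset W$ be compact and $\mathcal O(X\times\cv)$-convex. If the polynomial hull of $\Psi(K)$ lies in $\Psi(W)$, then $\Psi(K)$ is polynomially convex.

\smallskip
Indeed, for $h\in\mathcal O(X\times\cv)$, the function $h\circ\Psi^{-1}$ is then a uniform limit of polynomials on the hull.

An embedded bidisc in $\cv^3$ need not be polynomially convex \cite{Wermer}. The next lemma removes this defect by a small perturbation. For totally real submanifolds there is an analogous result of L\o w and Wold \cite{LW}.

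\begin{lem}\label{L:convex}
If $K$ is $\mathcal O(X)$-convex and embeddable, then $\Psi$ can be chosen so that $\Psi(K)$ is polynomially convex.
\end{lem}
\begin{proof}
We may assume that $\Psi$ is defined on $W=O\times\{|\xi|<\eta\}$, where $O$ is a Stein neighborhood of $K$. Let $E=\Psi(\cdot,0)$. Choose an $\mathcal O(X)$-convex compact neighborhood $K'\subset O$ of $K$, an open set $Q_0$ with $K'\subset Q_0\Subset O$, and $R$ with $E(\overline{Q_0})\subset\ball(R)$.

Let $y\in\overline{\ball(R)}\setminus\Psi(W)$. Since $E-y$ has no zeros, Cartan's Theorem B gives a holomorphic map $g:O\to\cv^{n+1}\setminus\{0\}$ with $g\cdot(E-y)=1$, where the product is bilinear. The map $g$ is null-homotopic, because $O$ has the homotopy type of a complex of dimension at most $n$. By the Oka-Grauert principle, the bundle $\{v:\ g\cdot v=0\}$ over $O$ has a holomorphic frame $v_1,\dots,v_n$. Let $U_y$ be the open ball with center $y$ and radius $1/(2\sup_{Q_0}|g|)$.

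Finitely many of these balls, with centers $y_1,\dots,y_l$, cover $\overline{\ball(R)}\setminus\Psi(W)$. By (B), choose polyhedra
$$K'\subset Q_{l+1}\Subset Q_l\Subset\dots\Subset Q_1\Subset Q_0.$$
Starting with $E_0=E$, we construct holomorphic maps $E_i$ on $O$ such that $E_i$ is as close as we like to $E_{i-1}$ on $\overline{Q_{i+1}}$, and the polynomial hull of $E_i(K')$ misses $\overline{U_{y_i}}$.

Let $g,v_j$ belong to $y_i$, and let $f_j$ belong to $Q_i$. As $E_{i-1}$ is close to $E$ on $\overline{Q_i}$, we have $|E_{i-1}|<R$ and $|g\cdot(E_{i-1}-y_i)|>1/2$ there. Put
$$E_i=E_{i-1}+T\sum_{j=1}^nf_j^{\,N}v_j.$$
Then $g\cdot E_i=g\cdot E_{i-1}$, so $E_i(Q_i)$ misses $\overline{U_{y_i}}$. For a large $T$, independent of $N$, we have $|E_i|>R$ on $\partial Q_i$. By Remmert's proper mapping theorem, $E_i(Q_i)\cap\ball(R)$ is a closed analytic subset of $\ball(R)$. For large $N$, the map $E_i$ is close to $E_{i-1}$ on $\overline{Q_{i+1}}$. The analytic set then contains $E_i(K')$, and hence its polynomial hull. This completes the step.

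Polynomial hulls are upper semicontinuous. So if each perturbation is small enough, the hull of $E_l(K')$ misses all the $U_{y_i}$, and therefore lies in $\Psi(W)$. Since $E_l$ is close to $E$ on $K'$, the set $\Psi^{-1}(E_l(K'))$ contains the graph of a small holomorphic function $h$ over a neighborhood of $K$. The graph of $h$ over $K$ is $\mathcal O(X\times\cv)$-convex, so its image is polynomially convex by (OW). The required map is $(x,\xi)\mapsto\Psi(x,\xi+h(x))$.
\end{proof}

We now attach a bump. By a \textit{box} we mean a set $\mathcal Z=\{|w_1|\le3,\ |w'|\le2\}$ in a chart $(w_1,w')\in\cv\times\cv^{n-1}$, whose domain is a Stein Runge open subset of $X$. Compact convex subsets of $\mathcal Z\times\cv$ are then $\mathcal O(X\times\cv)$-convex. The \textit{core} of the box is $\{|w_1|<1,\ |w'|<1\}$. The box is \textit{adapted} to a function $\psi$ if the real Hessian of $\psi$ is positive definite on $\mathcal Z$, and
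$$\psi<0\ \text{ on }\mathcal Z\cap\{w'=0\},\qquad \psi>0\ \text{ on }\mathcal Z\cap\{|w'|\ge1\}.$$

\begin{lem}\label{L:bump}
Let $n\ge2$. Let $\psi'\le\psi$ be smooth strictly plurisubharmonic exhaustion functions on $X$ which agree outside a compact subset of the core of a box $\mathcal Z$ adapted to both. If $\{\psi\le0\}$ is embeddable, then so is $\{\psi'\le0\}$.
\end{lem}
\begin{proof}
Let $A=\{\psi\le0\}$, and let $B$ be the part of $\{\psi'\le0\}$ in the closure of the core. Then $A\cup B=\{\psi'\le0\}$, and $A,B$ satisfy the assumptions of (S) in $X\times\cv$. We identify $\mathcal Z\times\cv$ with a subset of $\cv^{n+1}$ by the coordinates $w=(w_1,w',\xi)$. Note that $B\subset\ball(2)$. Put
$$A_\eta=\{(x,\xi):\ \psi(x)+|\xi|^2\le\eta\},\qquad C_\eta=A_\eta\cap(\mathcal Z\times\cv).$$
The sets $C_\eta$ are convex and contain $0$.

Take $\Psi$ from Lemma \ref{L:convex}, applied to $A$. Fix $\eta>0$ so small that $C_{3\eta}\subset\{|w'|<1\}$, that $\Psi$ is defined near $A_{3\eta}$, and that the hull of $\Psi(A_{3\eta})$ lies in the image of $\Psi$. By (OW), $\Psi$ maps $A_{3\eta}$, and every compact convex subset of $C_{3\eta}$, onto a polynomially convex set.

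We first straighten $\Psi$ on $C_{3\eta}$. Assume that $\Psi(0)=0$. The maps $\tau^{-1}\Psi(\tau w)$, $0<\tau\le1$, join $\Psi$ to an invertible linear map, which can be joined to the identity. The images of $C_{3\eta}$ stay polynomially convex. By (AL), there is an automorphism $\Phi_1$ such that $\Psi_1=\Phi_1\circ\Psi$ is as close as we like to the identity on $C_{3\eta}$.

Next we move the rest of the image away from $B$. Put
$$K=\Psi_1(C_{3\eta})\cap\{|w_1|\le2\},\qquad L=\Psi_1\big(\overline{A_{3\eta}\setminus C_{3\eta}}\big)\cap\{|w_1|\le2\}.$$
These compact sets are disjoint, since $C_{3\eta}$ meets $\overline{A_{3\eta}\setminus C_{3\eta}}$ only where $|w_1|=3$. Their union is polynomially convex. Let $C=C_{2\eta}\cap\{|w_1|\le2\}$. As $\Psi_1$ is close to the identity,
$$\Psi_1(C_\eta)\cap\{|w_1|\le2\}\subset C\subset K.$$
The convex set $C$ contains the disc $\{(w_1,0,0):\ |w_1|\le2\}$, so $L$ misses the $w_1$-axis.

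For $T\ge1$, let $S_T(w_1,w',\xi)=(w_1,Tw',T\xi)$. Then $S_T^{-1}(C)$ is a convex subset of $C\subset K$. By the Oka-Weil theorem on $K\cup L$, the set $S_T^{-1}(C)\cup L$ is polynomially convex. Hence $C$ and $S_T(L)$ are disjoint and have polynomially convex union for all $T\ge1$. For large $T$, the set $S_T(L)$ misses $\ball(3)$. Apply (AL), with $w_1$ as parameter, to the isotopy which is the identity near $C$ and $S_T$ near $L$. This uses $n\ge2$. We get an automorphism $\Phi_2$ which preserves $w_1$, is as close as we like to the identity on $C$, and satisfies $\Phi_2(L)\cap\ball(2)=\emptyset$.

The map $\Psi_2=\Phi_2\circ\Psi_1$ is injective on $A_\eta$. It is close to the identity on $C_\eta\cap\{|w_1|<3/2\}$, which is a fixed neighborhood of $A\cap B$. Moreover,
\begin{equation}\label{E:return}
y\in A_\eta,\ \Psi_2(y)\in\ball(2)\quad\Longrightarrow\quad y\in C_\eta\ \text{ and }\ \Psi_2(y)\text{ is close to }y.
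\end{equation}
Indeed, as $\Phi_2$ preserves $w_1$, the point $\Psi_1(y)$ lies in $\{|w_1|<2\}$. It is not in $L$, so $y\in C_\eta$ and $\Psi_1(y)\in C$.

By (S), $\Psi_2\circ\alpha=\beta$ near $A\cap B$, with $\alpha$ and $\beta$ close to the identity. Let $\Psi'$ be $\Psi_2\circ\alpha$ near $A$ and $\beta$ near $B$. It is locally biholomorphic near $A\cup B$, and injective on each of $A$ and $B$. Suppose that $\Psi'(x)=\Psi'(x')$ with $x\in A\setminus B$ and $x'\in B\setminus A$. By \eqref{E:return} with $y=\alpha(x)$, the points $x$ and $x'$ are close. This is impossible if the approximations are good enough, because $A\setminus B$ and $B\setminus A$ have disjoint closures. So $\Psi'$ is injective on $A\cup B$, and hence on a neighborhood of it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:embed}]
The numbers $c$ for which $\{\varphi\le c\}$ is embeddable form an open interval $(-\infty,c^*)$ with $c^*>c_0$. Suppose that $c^*$ is finite, and normalize it to be $0$.

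Every point $x$ with $\varphi(x)=0$ lies in the core of a box adapted to $\varphi$. To see this, use Narasimhan's lemma to choose coordinates on a small Stein Runge neighborhood of $x$ in which $\varphi$ has positive definite real Hessian. On the complex tangent hyperplane at $x$, we have $\varphi>0$ on a punctured ball about $x$. Tilt this hyperplane slightly about $x$. Then $\varphi$ stays positive on a given shell about $x$, and takes negative values arbitrarily close to $x$. Take a point of the latter kind as the origin and the tilted hyperplane as $\{w_1=0\}$. Rescaling $w'$, and then $w_1$, gives the box.

Cover $\{\varphi=0\}$ by finitely many such cores. Choose smooth functions $\chi_1,\dots,\chi_l\ge0$, each with compact support in one core, whose sum is $1$ near $\{\varphi=0\}$. For small $\epsilon>0$, the functions
$$\varphi_k=\varphi+\epsilon-\epsilon(\chi_1+\dots+\chi_k),\qquad 0\le k\le l,$$
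are strictly plurisubharmonic, all the boxes are adapted to them, and $\{\varphi\le0\}\subset\{\varphi_l\le0\}$. The set $\{\varphi_0\le0\}$ is embeddable. By Lemma \ref{L:bump}, so is $\{\varphi_l\le0\}$. This contradicts $c^*=0$.
\end{proof}

\section{Lower estimate of the squeezing function}\label{S:lower}

Let $q$ be h-extendible, and let $H$ be as in \eqref{E:bump}, with $H(0)=0$. Put
$$r(z,t)=\Re t+H(z),\qquad M_H=\{r<0\},\qquad T_\zeta Z=(e^{\lambda_j\zeta}z_j)_j\quad(\zeta\in\cv).$$
Thus $T_\zeta$ is the flow of $V=\sum_{j=0}^n\lambda_jz_j\,\partial/\partial z_j$. Let $X$ be the space of leaves of $V$ in $M_H$, with projection $\Pi:M_H\to X$. For $n=1$ this is the Riemann surface of sectors of Bedford and Forn\ae ss \cite{BF}. The parametrization by minima used below appears for $n=1$ in \cite{PW}.

\begin{lem}\label{L:leaves}
The space $X$ is a Stein manifold of dimension $n$, all of whose compact subsets are embeddable. The map $\Pi$ is holomorphic, and there is $f\in\mathcal O(M_H)$ with $Vf=1$.
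\end{lem}
\begin{proof}
We have $r(T_\zeta Z)=e^{\Re\zeta}g(\Im\zeta)$, where $g(\theta)=g_Z(\theta)=r(T_{i\theta}Z)$. Taking the Laplacian in $\zeta$, we get $g''+g>0$ if $z\ne0$, and $g''+g=0$ if $z=0$. For $Z\in M_H$, let $I_Z=(\theta_-,\theta_+)$ be the component of $\{g<0\}$ containing $0$, and let $\ell$ be its length. The identity
$$g(\theta)+g(\theta+\pi)=\int_0^\pi(g''+g)(\theta+y)\sin y\,dy$$
shows that $\ell<\pi$ if $z\ne0$. If $z=0$, then $\ell=\pi$.

On $I_Z$ we have $g''\ge-g>0$. So $g'(\theta_-)<0<g'(\theta_+)$, and $g$ has exactly one critical point $\theta_0$ in $I_Z$. The functions $\theta_\pm$ and $\theta_0$ are continuous on $M_H$, and smooth where $z\ne0$. The leaf through $Z$ is $\{T_\zeta Z:\ \Im\zeta\in I_Z\}$. On it,
\begin{equation}\label{E:zeta}
\Re\zeta=\log\big(\|T_\zeta Z\|/\|Z\|\big),\qquad \Im\zeta=\theta_0(Z)-\theta_0(T_\zeta Z).
\end{equation}

Each leaf contains exactly one point with $g(0)=-1$ and $g'(0)=0$, and this point depends continuously on $Z$. Since $2Vr=g(0)-ig'(0)$, these points form the graph $t=-1-2(VH)(z)$ over $\cv^n$. Thus $X$ is homeomorphic to $\cv^n$. By \eqref{E:zeta}, a small complex hypersurface $S\subset M_H$ transverse to $V$ meets each leaf at most once. Such hypersurfaces are the charts of a complex structure on $X$ for which $\Pi$ is holomorphic. The map $(x,\zeta)\mapsto T_\zeta x$ is locally biholomorphic on $S\times\cv$, and it identifies
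$$\{(x,\zeta)\in S\times\cv:\ \theta_-(x)<\Im\zeta<\theta_+(x)\}$$
with $\Pi^{-1}(\Pi(S))$.

The length $\ell$ is constant on leaves. Consider $\varphi=1/\ell$ on $X$. It is continuous, and attains its minimum only at the leaf $o=\{z=0,\ \Re t<0\}$. We check three further properties.

First, $\partial M_H$ is strongly pseudoconvex where $z\ne0$. So $\theta_-$ and $-\theta_+$ are strictly plurisubharmonic on $S\cap\{z\ne0\}$. Hence $-\ell$, and therefore $\varphi$, is strictly plurisubharmonic on $X\setminus\{o\}$.

Second, $\varphi$ has no critical points in $X\setminus\{o\}$. Indeed, if $\ell<\pi$, there is $b\in\cv$ with $\Re(be^{i\theta})<0$ on $\overline{I_Z}$. When $t$ moves in the direction $b$, the derivative of $\theta_\pm$ is $-\Re(be^{i\theta_\pm})/g'(\theta_\pm)$. So the derivative of $\ell$ is positive.

Third, $\varphi$ is an exhaustion. Let $Z$ tend to infinity on the above graph, and dilate it so that $\|(z,0)\|=1$. Then $g(0)\to0$, $g'(0)=0$, and $g''\ge g''+g\ge c>0$ on $I_Z$. Hence $\ell\to0$.

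Choose $c_0>\varphi(o)$ such that $\{\varphi\le c_0\}$ lies in a coordinate ball about $o$. This set is embeddable. In the ball, replace $\varphi$ by a regularized maximum of $\varphi$ and $\varphi(o)+\epsilon(1+|x|^2)$. For small $\epsilon$, this gives a smooth strictly plurisubharmonic exhaustion, changed only below the level $c_0$. So $X$ is Stein. If $n\ge2$, its compact subsets are embeddable by Proposition \ref{P:embed}. If $n=1$, this follows from the uniformization theorem.

Finally, the coordinate $\zeta$ solves $V\zeta=1$ over each chart. The differences of these local solutions are holomorphic functions on open subsets of $X$. Solving this Cousin problem gives $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:model}]
We prove more: for small $\epsilon>0$, there is a bounded injective holomorphic map $\Theta$ from the open cone
$$N_\epsilon=\{Z:\ \rho_0(Z)<\epsilon\|Z\|\}\supset M$$
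to $\cv^{n+1}$.

The point $T_{-f(Z)}Z$ depends only on the leaf of $Z$. So there is a holomorphic map $\sigma:X\to\cv^{n+1}$ with
\begin{equation}\label{E:inverse}
Z=T_{f(Z)}\sigma(\Pi(Z)).
\end{equation}
We extend $\Pi$ and $f$ to the open set
$$W=\{T_\zeta(x,-1):\ |x|<\eta,\ |\Im\zeta|<3\pi/4\},$$
on which $(x,\zeta)$ are coordinates. For small $\eta$, the function $g_{(x,-1)}$ is $C^1$-close to $-\cos\theta$. On $[-3\pi/4,3\pi/4]$ it is therefore negative exactly on $I_{(x,-1)}$. Thus
$$\Pi(T_\zeta(x,-1))=\Pi(x,-1),\qquad f(T_\zeta(x,-1))=f(x,-1)+\zeta$$
on $W\cap M_H$, and these formulas define the extension. The identity \eqref{E:inverse} still holds, so $(\Pi,f)$ is injective on $M_H\cup W$.

By \eqref{E:bump}, the open set $M_H\cup W$ contains the compact set $\{\rho_0\le0,\ \|Z\|=1\}$. For small $\epsilon$, it also contains $\{\rho_0\le\epsilon,\ \|Z\|=1\}$. The set $M_H\cup W$ and the maps $\Pi$ and $\Im f$ are invariant under real dilations. Hence $(\Pi,f)$ embeds $N_\epsilon$ in the product of a compact set $K\subset X$ and a horizontal strip. The strip is conformally equivalent to an arbitrarily small disc about $0$, and $K$ is embeddable by Lemma \ref{L:leaves}. This gives $\Theta$.
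\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(b)}]
Take $\Theta$ as above, with values in $\ball(1/2)$. By \eqref{E:remainder}, $\Omega\cap U\subset N_\epsilon$ for some neighborhood $U$ of $q$. Then $D_\delta^{-1}\Omega'\subset N_\epsilon$ for all $\delta$.

The points $\tilde p=D_\delta^{-1}p$ are bounded and satisfy $\rho_\delta(\tilde p)=-1$. Since $\rho_\delta\to\rho_0$, for small $\delta$ a ball of fixed radius about $\tilde p$ lies both in $D_\delta^{-1}\Omega'$ and in a fixed compact subset of $M$. The map
$$F=\Theta\circ D_\delta^{-1}-\Theta(\tilde p)$$
embeds $\Omega'$ in $\ball(1)$ and sends $p$ to $0$. Its image contains $\ball(c)$, with $c>0$ independent of $p$.
\end{proof}

\begin{rmk}\label{R:local}
Under local assumptions alone, (b) fails for $\Omega$ itself. Let $\Omega=\ball(2)\setminus K$, where $K\subset\ball(1)$ is compact, has connected complement, and has a dent at which $\Omega$ is strongly pseudoconvex. Let $q$ lie in the dent. By Hartogs' theorem, $|F'(p)|\lesssim1$ for all holomorphic $F:\Omega\to\ball(1)$. Lemma \ref{L:jets}, applied to a disc in the normal direction, then gives $s_\Omega(p)\lesssim\delta^{1-\epsilon}$.
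\end{rmk}

\begin{rmk}\label{R:tangential}
The lower bound in (b) need not hold on a full neighborhood of $q$. The origin is h-extendible for
$$\Re t+|z_1|^{12}+|z_2|^{12}+|z_3|^{12}+|z_1|^8|z_2z_3|^2<0.$$
The boundary points with $z_1\ne0$ and $z_2=z_3=0$ have multitype $(1,2,4,4)$ and model $\Re t+|z_1|^2+|z_2z_3|^2<0$. They are not h-extendible, so (a) applies to them.
\end{rmk}

\begin{rmk}
Two questions are not settled here. We do not know whether (b) holds for $\Omega$ itself when $\Omega$ is smoothly bounded, pseudoconvex and of finite type, and $n\ge2$; for $n=1$ it does, by \cite{PW}. Nor do we know whether one can take $\epsilon=0$ in Theorem \ref{T:sharp}.
\end{rmk}

\end{document}
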